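\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theos}{Theorem}[section]
\newtheorem{coros}[theos]{Corollary}
\newtheorem{lemms}[theos]{Lemma}
\newtheorem{props}[theos]{Proposition}
\theoremstyle{definition}
\newtheorem{defis}[theos]{Definition}
\newtheorem{rems}[theos]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Small divisors and sectorial normalization:\\ exact conditions and exact Gevrey order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\abstractname{R\'esum\'e}
\begin{abstract}
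Nous d\'eterminons l'ordre Gevrey optimal, en le mon\^ome r\'esonant, des transformations normalisantes des champs de vecteurs $1$-r\'esonants bien pr\'epar\'es, quelles que soient la position des valeurs propres et la forme normale polynomiale. Pour les formes normales consid\'er\'ees par Braaksma et Stolovitch, nous rempla\c cons les hypoth\`eses de leur th\'eor\`eme par des conditions n\'ecessaires et suffisantes, secteur par secteur.
\end{abstract}
\def\abstractname{Abstract}
\begin{abstract}
We determine the optimal Gevrey order, in the resonant monomial, of the normalizing transformations of well prepared $1$-resonant holomorphic vector fields, for every position of the eigenvalues and every polynomial normal form. For the normal forms considered by Braaksma and Stolovitch, we replace the hypotheses of their theorem by necessary and sufficient conditions, sector by sector. In particular the eigenvalues may surround the origin. When the small divisors decrease faster than any power, we find the optimal Carleman class of these sectorial normalizations.
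\end{abstract}
\tableofcontents

\section{Introduction}

Let $X$ be a germ of holomorphic vector field vanishing at $0\in\C^n$, $n\ge2$, with linear part $\sum\lambda_ix_i\partial/\partial x_i$. Suppose that all the resonances come from one monomial $z=x^r$, which is not a first integral of the Poincar\'e--Dulac normal form. Then $X$ has a polynomial normal form \cite{Ich}, and after multiplication by a unit one can arrange that $\dot z=\beta z^{k+1}$. The normalizing series diverges as a rule. One asks whether it is the expansion of a holomorphic conjugacy on a domain where $\arg z$ is restricted, and how fast it diverges.

For $n=2$ there are no small divisors, and Martinet and Ramis \cite{MR1,MR2} proved that the series is $k$-summable. In higher dimension, Stolovitch \cite{Sto} constructed sectorial conjugacies under four restrictions. The normal form contains no power $z^l$ with $0<l<k$, the eigenvalues lie in a closed half-plane, the coefficients of $z^k$ satisfy strict inequalities, and certain hyperplanes are invariant. Under the same restrictions, Braaksma and Stolovitch \cite{BS} proved that these conjugacies are Gevrey of order $(1+\gamma)/k$ in $z$ if $\lambda$ has diophantine type $\gamma$. They give no lower bound. Earlier, \'Ecalle \cite[Th\'eor\`eme 9.1]{Eca} had stated, with a sketch of proof, a Gevrey bound for formal normalizing series, up to an arbitrarily small loss, and its optimality in general. More recently, Bittmann \cite{Bit} treated doubly resonant saddle-nodes of $\C^3$, and Chatal and Stolovitch \cite{CS} carried the theorems of \cite{Sto,BS} over to biholomorphisms with eigenvalues on the unit circle. Both works keep a strict positivity assumption.

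Here we obtain the {\bf exact Gevrey order} with none of the four restrictions (theorems \ref{upper} and \ref{lower}). It can exceed $(1+\gamma)/k$ when intermediate powers $z^l$ are present, and it can be smaller than the bound of \cite{BS} under the hypotheses of that article. We also give {\bf necessary and sufficient conditions} for sectorial normalization (theorem \ref{exist}). Together these turn the main theorem of \cite{BS} into an equivalence (corollary \ref{iff}).

We do not use the Borel transform, whose singular directions may fill the circle in our setting. The upper bound comes from an iteration on shrinking domains, in the spirit of Neishtadt \cite{Nei}, which produces a decomposition of the kind introduced by Tougeron \cite{Tou}. The lower bound is reduced to a linear equation by the method of Ilyashenko \cite{Ily} and P\'erez-Marco \cite{PM}. For existence we treat $z$ as an extra variable, as in \cite{Sto}, and integrate along descending paths, as is classical. The new point there is a choice of norms for which all the phases become convex.

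\section{Normal form of $1$-resonant vector fields}

We write $\N=\{0,1,\dots\}$, $(\nu,a)=\sum\nu_ia_i$ and $|\nu|=\sum|\nu_i|$. The standard basis is $(e_i)$, and $P(R)\subset\C^n$ is the polydisc of radius $R$. We assume that $\lambda$ is {\it $1$-resonant}: there is $r\in\N^n\setminus\{0\}$ such that, for $Q\in\N^n$ with $|Q|\ge2$, the relation $(Q,\lambda)=\lambda_i$ holds exactly when $Q-e_i\in\N r$. We number the coordinates so that $r_i\ne0$ exactly for $i\le p$. The letter $z$ stands for $x^r$ or $y^r$. Fix a normal form
\[
X_0=\sum_{i=1}^n\Lambda_i(z)\,x_i\frac{\partial}{\partial x_i},\qquad
\Lambda(z)=\lambda+\sum_{0<l<k}a_lz^l+\alpha z^k,\qquad (r,\Lambda(z))=\beta z^k,
\]
where $k\ge1$, $a_l,\alpha\in\C^n$ and $\beta\neq0$. We call $X_0$ {\it untwisted} if all the $a_l$ vanish.

Fix also a set $D$ with $\{1,\dots,p\}\subset D\subset\{1,\dots,n\}$. It lists the hyperplanes that are required to be invariant. For $f\in\C\{x\}^n$ with $(r,f)=0$, put
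\[
V_f=\sum_{i\in D}f_i\,x_i\frac{\partial}{\partial x_i}+\sum_{i\notin D}f_i\frac{\partial}{\partial x_i}.
\]
These fields annihilate $z$ and form a Lie algebra $\cV$. Let $\cE=\cE(X_0,D)$ be the set of germs
\[
X=X_0+z^kV_f\quad\text{with}\quad f(0)=0\quad\text{and}\quad \frac{\partial f_i}{\partial x_i}(0)=0\ \text{ for } i\notin D.
\]
For $D=\{1,\dots,p\}$, it contains all the well prepared fields of \cite{Sto,BS} with normal form $X_0$. Under Bruno's condition, every germ as in the introduction becomes well prepared after a holomorphic change of coordinates and multiplication by a unit \cite[proposition 3.2.1]{Sto}.

The {\it weight} of a monomial $x^Qe_i$, $Q\in\N^n$, is $\nu=Q$ if $i\in D$ and $\nu=Q-e_i$ if $i\notin D$. Every weight $\nu$ is the weight of all the nonzero components of some
\begin{equation}\label{mono}
x^Q\mu,\qquad \mu\in\C^n,\quad |\mu|=1,\quad (r,\mu)=0 .
\end{equation}
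Indeed, if $\nu_i=-1$ take $x^{\nu+e_i}e_i$. If $\nu\in\N^n$, take $x^{\nu+e_n}e_n$ when $D=\{1\}$, and otherwise $x^\nu\mu$ with $\mu$ supported in $D$.

Let $\tau(\nu)=\min_{i\le p}\nu_i/r_i$. A weight or multiindex is {\it reduced} if $\tau<1$. Each one is uniquely the sum of a reduced one and an element of $\N r$. The only reduced weight with $(\nu,\lambda)=0$ is $\nu=0$. For $m\geq1$ put
\[
\rho_m=\min\{|(\nu,\lambda)| : \nu\text{ a weight},\ |\nu|\le m,\ (\nu,\lambda)\ne0\}.
\]
{\bf We assume throughout that $\log\rho_m=o(m)$.} This is weaker than Bruno's condition, which is a standing assumption of \cite{Sto,BS}.

For an open interval $I'$, define the sectorial domain
\[
DS(I',R)=\{y\in P(R): y^r\ne0,\ \arg y^r\in I'\},
\]
with arguments taken on the Riemann surface of the logarithm. Changes of coordinates will be written $x=\Psi_u(y)$, which means
\[
x_i=y_ie^{u_i}\quad(i\in D),\qquad x_i=y_i+u_i\quad(i\notin D).
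\]
They preserve $z$ when $(r,u)=0$.

\begin{defis}\label{defnorm}
Let $I$ be a compact interval, possibly a point. A {\it sectorial normalization of $X$ over $I$} is a map $\Psi=\Psi_u$ with $d\Psi\cdot X_0=X\circ\Psi$, where $u$ is holomorphic on some $DS(I',R)$ with $I'\supset I$, and $(r,u)=0$. We require $\Psi$ to be tangent to the identity: as $y\to0$, $u_i=o(1)$ for $i\in D$ and $u_i=o(|y|)$ for $i\notin D$. A {\it formal normalization} is defined in the same way with $u\in\C[[y]]^n$.
\end{defis}

No asymptotic expansion is assumed in this definition. For $X=X_0+z^NV_f$, the conjugacy equation is
\begin{equation}\label{conj}
Lu=z^NG(y,u),\qquad G(y,u)=f(\Psi_u(y)),
\end{equation}
where $(Lu)_i=X_0u_i$ for $i\in D$ and $(Lu)_i=X_0u_i-\Lambda_iu_i$ for $i\notin D$. The germ $G$ is holomorphic at $0\in\C^{2n}$, and $(r,G)=0$. If $y^Qe_i$ has weight $\nu$, then
\[
L\big(v(z)y^Qe_i\big)=(L_\nu v)(z)\,y^Qe_i,\qquad L_\nu=\beta z^{k+1}\frac d{dz}+(\nu,\Lambda(z)).
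\]

\begin{lemms}\label{prep}
Let $X\in\cE$ and $N\ge3k$. A germ of biholomorphism $\Theta$, of the above form, preserving $z$ and tangent to the identity, pulls $X$ back to some $X_0+z^NV_f$. The latter has a unique formal normalization $\Psi_{\hat u}$, and $z^{N-k}$ divides $\hat u$. Hence $X$ has the unique formal normalization $\hat\Psi=\Theta\circ\Psi_{\hat u}$.
\end{lemms}
\begin{proof}
If $V\in\cV$ has weight $\nu$, then $[X_0,z^bV]=((\nu,\Lambda)+b\beta z^k)z^bV$. Suppose that $X=X_0+z^jV_f$ with $j\ge k$. Let $f^0$ be the part of $f$ of weight $0$; it vanishes if $j=k$. Let $g$ be the sum of the other reduced terms of $f$, each divided by its $(\nu,\lambda)$. This series converges by the assumption on $\rho_m$. Put
\[
Y=z^jV_g+\frac{z^{j-k}}{(j-k)\beta}V_{f^0},
\]
omitting the last term if $j=k$. Then $Y\in z\cV$ vanishes to order two, and $[X_0,Y]\equiv z^jV_f$ modulo $z^{j+1}\cV$. Since $[z\cV,z^j\cV]\subset z^{j+1}\cV$, the time-one map of $Y$ pulls $X$ back into $X_0+z^{j+1}\cV$. Finitely many steps give $\Theta$.

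For reduced $\nu\ne0$, $L_\nu$ is a bijection of $\C[[z]]$ preserving the valuation, while $L_0$ is a bijection from $z\C[[z]]$ onto $z^{k+1}\C[[z]]$. Thus $u\mapsto L^{-1}z^NG(y,u)$ is a $z$-adic contraction, whose values are divisible by $z^{N-k}$ and satisfy $(r,\cdot)=0$.
\end{proof}

For comparison we state the known result, which will not be used.

\begin{theos}[\cite{Sto,BS}]\label{old}
Let $X_0$ be untwisted, with $\beta=1$. Assume Bruno's condition and:
\begin{itemize}
\item[$(H_1')$] $\Im\lambda_i\ge0$ for all $i$, and either one eigenvalue is zero or at least two are real;
\item[$(H_2')$] for some $\lambda_{i_0}\in\R^*$, $\Re(\alpha_i-\lambda_i\alpha_{i_0}/\lambda_{i_0})>0$ whenever $i\ne i_0$ and $\lambda_i\in\R$;
\item[$(H_3')$] $D$ contains every $i$ with $\lambda_i\notin\R$.
\end{itemize}
Then each well prepared $X\in\cE$ is conjugate to $X_0$ over every compact subinterval of $|\arg z-\frac\pi k(j+\frac12)|<\frac\pi k$, for even $j$, and for all $j$ if $\lambda$ is real. If all the nonzero numbers $|(Q,\lambda)-\lambda_i|$, $|Q|\geq2$, exceed $c|Q|^{-\gamma}$, the conjugacies are Gevrey of order $(1+\gamma)/k$ in $z$.
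\end{theos}

\section{Gevrey functions and Carleman classes in a monomial}

\begin{defis}
Let $M=(M_j)_{j\geq0}$ be positive and nondecreasing. A series $\hat\phi\in\C[[y]]$ is {\it of class $M$ in $z$} if $\hat\phi=\sum_jg_j(y)(y^r)^j$, where the $g_j$ are holomorphic and $|g_j|\le C^{j+1}M_j$ on a fixed polydisc. A function $\phi$ on a sectorial domain has $\hat\phi$ as an {\it expansion of class $M$} if moreover $\phi(y)=g(y^r,y)$, where $g$ is holomorphic on the product of a sector and a polydisc, and
\begin{equation}\label{asym}
\Big|g(z,y)-\sum_{l<j}g_l(y)z^l\Big|\le C^{j+1}M_j|z|^j\qquad(j\ge0).
\end{equation}
For $M_j=j!^s$ one says {\it Gevrey of order $s$ in $z$}, as in \cite{MR2,BS}.
\end{defis}

By Cauchy's inequalities, a series $\sum c_Qy^Q$ of class $M$ satisfies
\begin{equation}\label{coef}
|c_Q|\le C^{1+|Q|}M_{\lfloor\tau(Q)\rfloor}\qquad(Q\in\N^n).
\end{equation}

Every formal series has a unique {\it reduced expansion} $\phi=\sum_{Q\text{ reduced}}\phi_Q(y^r)y^Q$. Its {\it lift} is $\tilde\phi(z,y)=\sum\phi_Q(z)y^Q$. The same holds for a function holomorphic on $\{y\in P(R):y^r\in U\}$, where $R\le1$ and $U$ is an open set on which $|z|<R^{|r|}$. In that case the reduced expansion is the Fourier series for the action of the torus $\{t:|t_i|=1,\ t^r=1\}$, and $\phi_Q(z)$ is the mean of $\phi/y^Q$ over any orbit in $(\C^*)^n$ lying above $z$.

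The supremum of $|y^Q|$ on the fibre above $z$ is $R^{|Q|}(|z|/R^{|r|})^{\tau(Q)}$. The sum of the sup norms of the Fourier components is therefore
\begin{equation}\label{norm}
\|\phi\|_{U,R}=\sum_{Q\text{ reduced}}\ \sup_{z\in U}|\phi_Q(z)|\,R^{|Q|}\big(|z|/R^{|r|}\big)^{\tau(Q)} .
\end{equation}
This is a Banach algebra norm, with $\|1\|=1$ and $\|y_i\|\le R$. For vectors we add the norms of the components. We shall use three immediate facts.
\begin{itemize}
\item[(N1)] Each term of \eqref{norm} is at most $\sup|\phi|$.
\item[(N2)] If $0<\theta<1$ and $|z|<(\theta R)^{|r|}$ on $U$, replacing $R$ by $\theta R$ multiplies the term of index $Q$ by at most $\min(1,\theta^{|Q|-|r|})$.
\item[(N3)] $|z\,\tilde\phi(z,y)|\le\|\phi\|_{U,R}$ on $U\times P(R)$.
\end{itemize}

\section{Main results}

For $m\ge1$, let $\Omega(m)$ be the largest of the numbers
\[
1,\qquad\Big(\frac m{\rho_m}\Big)^{1/k},\qquad \Big|\frac{(\nu,a_l)}{(\nu,\lambda)}\Big|^{1/l},
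\]
where $0<l<k$ and $\nu$ runs over the weights with $|\nu|\le m$ and $(\nu,\lambda)\neq0$. Reduced weights suffice to compute both $\rho_m$ and $\Omega(m)$. The sequence $\Omega$ is nondecreasing and unbounded, and $\log\Omega(m)=o(m)$. For $0<\theta<1$, put
\[
M_j(\theta)=\sup_{m\ge1}\theta^m\Omega(m)^j,\qquad s_*=\limsup_{m\to\infty}\frac{\log\Omega(m)}{\log m}.
\]
The first theorem has no hypothesis beyond the standing one.

\begin{theos}[Upper bound]\label{upper}
Let $X\in\cE$ and $0<\theta<1$. The formal normalization $\hat\Psi$ is of class $M(\theta)$ in $z$. Every sectorial normalization of $X$, over any interval $I$, has $\hat\Psi$ as an expansion of class $M(\theta)$, after shrinking $I'\supset I$ and $R$. In particular, if $\Omega(m)=O(m^s)$, they are all {\bf Gevrey of order $s$} in $z$.
\end{theos}

To state the other results, let
\[
K=\{q\in[0,\infty)^n:(q,\lambda)=0\}.
\]
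Let $J$ be the union of the supports of the elements of $K$, and let $E\subset\C$ be the real span of the $\lambda_i$, $i\in J$. Our main condition is
\[
(H)\qquad\text{for all }q\in K,\qquad \Re\frac{(q,\alpha)}\beta\ge0\quad\text{and}\quad (q,a_l)=0\quad(0<l<k).
\]
For twisted normal forms we also need a transversality condition:
\[
(T)\qquad X_0\text{ is untwisted, or every weight $\nu$ with $(\nu,\lambda)\in E$ is supported in }J.
\]
Condition $(T)$ holds if $E$ is not a line, if $n\le3$, or if $D\cup J=\{1,\dots,n\}$; see the first lines of the proof of lemma \ref{cone}.

Generic statements refer to the fields $X_f=X_0+z^{4k}V_f$, which are well prepared. Here $f$ runs over the Banach space $\cB$ of series with $(r,f)=0$ and absolutely summable Taylor coefficients.

\begin{theos}[Optimality]\label{lower}\leavevmode
\begin{enumerate}
\item For $f$ outside a meagre subset of $\cB$, the formal normalization of $X_f$ is not Gevrey in $z$ of any order $s<s_*$.
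\item Assume $(H)$ and $(T)$. If the formal normalization of $X_f$ is of class $M$ for a nonmeagre set of $f$, then $M_j(\theta)\le C^{j+1}M_j$ for some $\theta$, $C$ and all $j$.
\end{enumerate}
\end{theos}

\begin{defis}
The set of {\it singular directions} is the closure of the set of $d\in\R$ such that $(\nu,\lambda)\in-\beta e^{ikd}\,(0,\infty)$ for some weight $\nu$. A compact interval is {\it admissible} if it contains no interval $[d-\frac\pi{2k},d+\frac\pi{2k}]$ with $d$ singular. In particular every interval of length less than $\pi/k$ is admissible.
\end{defis}

\begin{theos}[Sectorial normalization]\label{exist}\leavevmode
\begin{enumerate}
\item Assume $(H)$ and $(T)$. Every $X\in\cE$ has a sectorial normalization over every admissible interval $I$. It is unique as a germ if $I$ has length at least $\pi/k$.
\item If $I$ is not admissible, then for $f$ outside a meagre set $X_f$ has no sectorial normalization over $I$.
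\item If $(H)$ fails, there is $d\in\R$ such that for $f$ outside a meagre set $X_f$ has no sectorial normalization over $\{d\}$. If moreover $X_0$ is untwisted, some $X_f$ has no sectorial normalization over any interval.
\end{enumerate}
\end{theos}

For the normal forms of \cite{BS}, this gives a complete answer.

\begin{coros}\label{iff}
Let $X_0$ be untwisted, $I$ a compact interval and $\gamma\ge0$. Every $X\in\cE$ has a sectorial normalization over $I$ which is Gevrey of order $(1+\gamma)/k$ in $z$ {\bf if and only if}
\[
\Re\frac{(q,\alpha)}\beta\ge0\ \text{ for all }q\in K,\qquad I\text{ is admissible},\qquad \inf_m m^\gamma\rho_m>0 .
\]
\end{coros}
\begin{proof}
Sufficiency follows from theorems \ref{upper} and \ref{exist}, and the latter shows that the first two conditions are necessary. Theorem \ref{lower}(2) with $j=m$ then gives $\theta^m(m/\rho_m)^{m/k}\le C^{m+1}m^{m(1+\gamma)/k}$, which is the third.
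\end{proof}

\begin{rems}
The corollary contains theorem \ref{old}. Under $(H_1')$, the elements of $K$ involve only real eigenvalues, so $(H_2')$ implies $(H)$. With $(H_3')$, all the $(\nu,\lambda)$ lie in the closed upper half-plane, so the intervals of theorem \ref{old} are admissible.

Moreover, under these hypotheses $\Im(\nu,\lambda)$ is bounded away from $0$ as soon as $\nu$ involves a nonreal eigenvalue. So only the real eigenvalues affect the Gevrey order. Take for instance $\lambda=(0,1,-\sqrt2,i,i+\xi)$ with $\xi\in\R\setminus\Z[\sqrt2]$, and $D=\{1,4,5\}$. The optimal order is $2/k$, although for a residual set of $\xi$ the diophantine condition of theorem \ref{old} fails for every $\gamma$.
\end{rems}

\begin{rems}
Let $\lambda=(1,e^{2\pi i/3},e^{4\pi i/3})$ and $r=(1,1,1)$. Then $K$ is the ray through $r$, so $(H)$ and $(T)$ hold for every normal form, and every direction is singular. Every $X\in\cE$ has normalizations of Gevrey order $1/k$ on all sectors of opening less than $\pi/k$, and a generic $X_f$ has none on sectors of opening greater than $\pi/k$.

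If instead $\lambda=(0,1,-\sqrt2)$, $k\ge2$ and $a_1=(0,1,0)$, then $\gamma=1$ but $\Omega(m)\asymp m^2$. The optimal Gevrey order of $\hat\Psi$ is $2$, not $2/k$.
\end{rems}

\begin{rems}
Two existence questions, both about twisted normal forms, are not settled here: the case where $(H)$ holds and $(T)$ fails, and the determination of the directions that remain normalizable when $(H)$ fails. Theorems \ref{upper} and \ref{lower}(1) do cover these cases.
\end{rems}

The statements are invariant under rotations of the coordinates and multiplication of $X$ by a constant. From now on we take $\beta=-1/k$ and put $w=z^{-k}$, so that
\[
X_0w=1,\qquad L_\nu=\frac d{dw}+(\nu,\Lambda).
\]
We write $\omega=(\nu,\lambda)$ when the weight is clear. The letters $C,c$ denote positive constants which may change from line to line.

\section{Proof of theorem \ref{upper}}

We prove a slightly stronger statement, which is needed in section \ref{secexist}.

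\begin{props}\label{reg}
Consider \eqref{conj} with $N\ge3k$. Let $F(y,u)$ be a holomorphic germ at $0\in\C^{2n}$ and let $0<\theta<1$. Then $F(y,\hat u)$ is of class $M(\theta)$. Moreover there is $\epsilon_0>0$, depending only on $F$ and $G$, with the following property.

Let $u$ solve \eqref{conj} on a domain $DS(I',R')$. Assume that $|u|\le\epsilon_0$ and that the reduced coefficients of $u$ of weight $0$ tend to $0$ with $z$. Then the lifts of $F(y,u)$ and $F(y,\hat u)$ satisfy \eqref{asym} with $M=M(\theta)$, for $\arg z$ in any compact subinterval of $I'$ and small $z,y$.
\end{props}

\subsection{An iteration on shrinking domains}

Choose $R_0\le1$ so that the Taylor series of $F$, $G$ and their first derivatives converge absolutely on the closed polydisc of radius $R_0$. In any commutative Banach algebra with $\|y_i\|\le R_0$, the maps $F(y,\cdot)$ and $G(y,\cdot)$ are then bounded and Lipschitz on the ball of radius $R_0$, with fixed constants.

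Take $R\le\min(R_0,R'/2)$ and $S=\{\arg z\in I',\ 0<|z|<(\theta R)^{|r|}\}$. By (N1) and (N2), $\|u\|_{S,R}\le n2^{n+|r|}\epsilon_0$. We choose $\epsilon_0$ so that this is at most $R_0$. For the formal statement alone, ignore all that concerns $u$ and $S$.

Let $A$ be large, and put
\[
W_0=A,\qquad W_m=A\Big(\Omega(m)^k+\sum_{j=1}^m\frac1{\rho_j}\Big),\qquad\delta_m=W_m^{-1/k}.
\]
Then, for $m\geq1$,
\begin{equation}\label{Wm}
A\Omega(m)^k\le W_m\le2A\Omega(m)^k,\qquad W_m-W_{m-1}\ge A/\rho_m .
\end{equation}
We require $\delta_0<(\theta R)^{|r|}$. Let $\Delta_m$ be the disc $|z|<\delta_m$. Let $S_m\subset\Delta_m$ be the set of points such that, in the coordinate $w$, the closed disc of radius $W_m$ about them lies in $S$. Let $U_m$ denote either $\Delta_m$ or $S_m$. If $w\in U_m$, the disc of radius $A/\rho_m$ about $w$ lies in $U_{m-1}$, and the ray $[1,\infty)w$ lies in $U_m$.

If $\nu$ is reduced, $0<|\nu|\le m$ and $z\in\Delta_m$, the definition of $\Omega$ gives, for large $A$,
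\begin{equation}\label{noturn}
\Big|\frac{(\nu,\Lambda(z))}{(\nu,\lambda)}-1\Big|\le\sum_{0<l<k}A^{-l/k}+\frac{|\alpha|}A\le\frac12 .
\end{equation}
Let $\Pi_m$ keep the terms of a reduced expansion whose weight satisfies $|\nu|\le m$. Define $\cT_mv$ by its reduced coefficients: if $y^Qe_i$ has weight $\nu$,
\[
(\cT_mv)_{Q,i}=\begin{cases}
\displaystyle\int_\infty^wz^NG(y,v)_{Q,i}\,dw&\text{if }\nu=0,\\[3mm]
\displaystyle\frac{z^NG(y,v)_{Q,i}-dv_{Q,i}/dw}{(\nu,\Lambda)}&\text{if }0<|\nu|\le m,\\[3mm]
0&\text{if }|\nu|>m.
\end{cases}
\]
The integral is taken along the ray. This operator preserves holomorphy at $z=0$. The equation and the assumption on the weight $0$ give
\begin{equation}\label{fix}
\Pi_mu=\cT_mu\ \text{ on }S_m,\qquad\Pi_m\hat u=\cT_m\hat u .
\end{equation}

Use either radius, $R$ or $\theta R$, in the norms. On the disc of radius $A/\rho_m$ about $w\in U_m$, the factor $|z|^{\tau(Q)}$ of \eqref{norm} is at least half its value at the centre. Cauchy's inequality therefore gives $\|dv/dw\|_{U_m}\le2\rho_mA^{-1}\|v\|_{U_{m-1}}$, where the derivative acts on the coefficients. On $U_m$ we also have $|(\nu,\Lambda)|\ge\rho_m/2$ by \eqref{noturn}, and $|z|^N\le|w|^{-2}\le\rho_m/A$. The integral of $|w|^{-2}$ along the ray is at most $1/A$, and $\tau(Q)=0$ when $\nu=0$. Hence, for $v,v'$ in the ball of radius $R_0$,
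\begin{equation}\label{contr}
\|\cT_m0\|_{U_m}\le\frac CA,\qquad\|\cT_mv-\cT_mv'\|_{U_m}\le\frac CA\|v-v'\|_{U_{m-1}},
\end{equation}
with $C$ independent of $m$ and $A$. Fix $A$ so that $C/A\le\frac12\min(\theta,R_0)$.

Put $v_0=0$ and $v_m=\cT_mv_{m-1}$. By \eqref{contr}, $\|v_m\|_{\Delta_m,R}\le R_0$. From $\cT_m=\Pi_m\cT_{m+1}$ and \eqref{fix} we get
\begin{align*}
v_{m+1}-v_m&=(1-\Pi_m)v_{m+1}+\Pi_m(\cT_{m+1}v_m-\cT_{m+1}v_{m-1}),\\
u-v_m&=(1-\Pi_m)u+\cT_mu-\cT_mv_{m-1}.
\end{align*}
For the radius $\theta R$, the first term on each right-hand side has norm at most $\theta^{m-|r|}R_0$, by (N2). Since the Lipschitz constant in \eqref{contr} is at most $\theta/2$, induction gives
\begin{equation}\label{geom}
\|v_m-v_{m-1}\|_{\Delta_m,\theta R}\le C\theta^m,\qquad\|u-v_m\|_{S_m,\theta R}\le C\theta^m .
\end{equation}
The second identity also holds for $\hat u$, and $\cT_m$ raises the order of vanishing of a difference at $y=0$. So $\hat u-v_m$ vanishes to order at least $m$.

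\subsection{Estimates for the remainders}

Let $h_1$ be the lift of $F(y,v_1)$, and $h_m$ that of $F(y,v_m)-F(y,v_{m-1})$ for $m\geq2$. Let $g$ be the lift of $F(y,u)$, and $\hat g=\sum g_jz^j$ that of $F(y,\hat u)$. By \eqref{geom}, (N3) and the maximum principle, for $y\in P(\theta R)$,
\begin{equation}\label{toug}
|h_m|\le C\theta^m/\delta_m\ \text{ on }\Delta_m,\qquad\Big|g-\sum_{l\le m}h_l\Big|\le C\theta^m/|z|\ \text{ on }S_m .
\end{equation}
Also $\hat g=\sum h_m$ as a formal series. Since $\log\Omega(m)=o(m)$, \eqref{Wm} gives
\begin{equation}\label{sum}
\sum_{l\geq1}\theta^l\delta_l^{-j-1}\le C^{j+1}M_j(\sqrt\theta).
\end{equation}
By Cauchy's inequality, $|g_j|\le C^{j+1}M_j(\sqrt\theta)$.

Let $\arg z$ lie in a compact subinterval of $I'$. There is $c\le1/2$ such that $|z|<c\delta_m$ implies $z\in S_m$, for all $m$. For small $z$, choose $m$ with $c\delta_{m+1}\le|z|<c\delta_m$. Denote by $[\,\cdot\,]_j$ the part of degree less than $j$ in $z$. Then
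\[
g-[\hat g]_j=\Big(g-\sum_{l\le m}h_l\Big)+\sum_{l\le m}\big(h_l-[h_l]_j\big)-\sum_{l>m}[h_l]_j .
\]
By \eqref{toug} and Cauchy's inequality, the term of index $l$ in either of the last two sums is at most $C\theta^l\delta_l^{-1}(|z|/c\delta_l)^j$. For $l\le m$ this uses $|z|\le\delta_l/2$. For $l>m$ it uses $(|z|/\delta_l)^b\le c^b(|z|/c\delta_l)^j$ for $b<j$. The first term obeys the same bound with $l=m+1$. By \eqref{sum}, we obtain \eqref{asym} with $M=M(\sqrt\theta)$. As $\theta$ is arbitrary, proposition \ref{reg} is proved.\qed

\subsection{End of proof of theorem \ref{upper}}\label{inverse}

Take $\Theta$ from lemma \ref{prep}. A sectorial normalization of $X$ has the form $\Theta\circ\Psi_u$, where $\Psi_u$ is one of $X_0+z^NV_f$. Near the origin $|u|\le\epsilon_0$. The coefficients of weight $0$ are means of $u_i$ for $i\in D$, and of $u_i/y_i$ for $i\notin D$. Computing them on orbits with all $|y_j|=|z|^{1/|r|}$, we see that they tend to $0$. Proposition \ref{reg}, applied to the components $F$ of $\Theta(\Psi_u(y))$, gives the theorem. The Gevrey case follows from $\sup_m\theta^mm^{sj}\le C^jj!^s$.\qed

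\medskip
We record a consequence. Taking $F=u_i$ gives $\tilde u(z,y)=O(z^{N-k})$, uniformly on a polydisc. So a solution as in proposition \ref{reg} with $(r,u)=0$ defines a sectorial normalization. Inverting the map $y\mapsto\Psi_{\tilde u(z,y)}(y)$ for each small $z$, we find on a smaller sectorial domain
\begin{equation}\label{inv}
\Psi_u^{-1}(x)=\Psi_{u^-(x^r,x)}(x),\qquad u^-(z,x)=O(z^{N-k}),\qquad(r,u^-)=0 .
\end{equation}
In particular sectorial normalizations are biholomorphisms onto their images, after shrinking.

\section{Proof of theorem \ref{lower}}

\subsection{Consequences of $(H)$ and $(T)$}

\begin{lemms}\label{cone}
The space $E$ is the convex cone generated by the $\lambda_i$, $i\in J$. If $(H)$ and $(T)$ hold, then
\begin{enumerate}
\item $\alpha=c_0\lambda-\sigma$, with $c_0\in\C$ and $\Re\sigma_i\ge0$ for all $i$;
\item $|(\nu,a_l)|\le C|(\nu,\lambda)|$ for all weights $\nu$ and $0<l<k$.
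\end{enumerate}
\end{lemms}
\begin{proof}
Some $q^0\in K$ has support $J$. Adding multiples of $q^0$ proves the first assertion, and shows that $K$ spans $\{q\in\R^J:(q,\lambda)=0\}$. It follows that $(q,\lambda)\notin E$ for every nonzero $q\ge0$ supported outside $J$, since otherwise $q$ could be completed to an element of $K$. By compactness, $\dist((q,\lambda),E)\ge c|q|$ for such $q$.

Since $\beta<0$, $(H)$ says that $-\Re(q,\alpha)\ge0$ whenever $q\ge0$ and $(q,\Re\lambda)=(q,\Im\lambda)=0$. So (1) is Farkas' lemma.

For (2), we may assume that $X_0$ is twisted. Write $\nu=\nu'+\nu''$, with $\nu'$ supported in $J$ and $\nu''$ outside $J$. The entries of $\nu''$ are at least $-1$, so $\dist((\nu'',\lambda),E)\ge c|\nu''|-C$. By $(T)$, this distance is nonzero for each of the finitely many small $\nu''\ne0$ that occur. Thus $|\nu''|\le C|(\nu,\lambda)|$. By $(H)$, the form $(\cdot,a_l)$ vanishes on the span of $K$, so $|(\nu',a_l)|\le C|(\nu',\lambda)|$. These two bounds give (2).
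\end{proof}

\subsection{Reduction to a linear recurrence}

Suppose that the formal normalization of $X_f$ is of class $M$ for a nonmeagre set of $f$. By the iteration in lemma \ref{prep}, its Taylor coefficient $c_Q(f)$ is a continuous polynomial in $f$. Its degree is at most $|Q|$, since each occurrence of $f$ brings a factor $z$. For fixed $C$, the inequalities \eqref{coef} define a closed subset of $\cB$, so for some $C$ they hold on a ball. Apply the maximum principle for polynomials on the complex lines through its centre. This shows that \eqref{coef} holds on the unit ball, with a larger $C$. By Cauchy's inequality it then holds for the part of $c_Q$ which is linear in $f$.

The part of $\hat u$ linear in $f$ is $L^{-1}z^{4k}f$. Let $\nu$ be reduced, with $0<|\nu|\le m$, and take $f=z^{b-4k}x^Q\mu$ as in \eqref{mono}. We find that, for every $b\ge4k$, the formal solution $v=\sum v_jz^j$ of $L_\nu v=z^b$ satisfies
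\begin{equation}\label{lin}
|v_j|\le C^{m+j}M_{j+1},
\end{equation}
with $C$ independent of $\nu,m,b,j$.

The vanishing of the coefficient of $z^j$ in $L_\nu v$ reads $(v_j,\dots,v_{j-k+1})^t=A_j(v_{j-1},\dots,v_{j-k})^t$, where $A_j$ is the companion matrix with first row
\[
-\frac1\omega\Big((\nu,a_1),\dots,(\nu,a_{k-1}),\ (\nu,\alpha)-\frac{j-k}k\Big).
\]
Let $5k\le j_0<j_1$. Prescribe any unit vector $(v_{j_0},\dots,v_{j_0-k+1})$, set the earlier coefficients to zero, and define the later ones by the recurrence. Then $L_\nu v$ is a combination of the $z^b$ with $j_0-k<b\le j_0$, with coefficients $O(m+j_0)$. Hence \eqref{lin} gives
\begin{equation}\label{transfer}
\|A_{j_1}\cdots A_{j_0+1}\|\le C^{m+j_1}M_{j_1+1}.
\end{equation}

\subsection{End of proof of theorem \ref{lower}}

We begin with (2). Choose $\nu$ with $|\omega|=\rho_m\le\rho_1$. By lemma \ref{cone}(1), $\Re(\nu,\alpha)$ is bounded above independently of $m$. So there is a fixed $j_0$ such that $|\det A_j|\ge(j-j_0)/(k\rho_m)$ for $j>j_0$. Use $\|A\|^k\ge|\det A|$ in \eqref{transfer}, together with $m^j\le e^mj!$. This gives
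\[
(m/\rho_m)^{j/k}\le C^{m+j}M_{j+j_0+1}.
\]
Since $(m/\rho_m)^{(j_0+1)/k}\le C^m$, the shift can be removed: $(m/\rho_m)^{j/k}\le C^{m+j}M_j$ for all $m\geq1$ and $j\geq0$. By lemma \ref{cone}(2), $\Omega(m)\le C(m/\rho_m)^{1/k}$. Thus $\Omega(m)^j\le C^{m+j}M_j$, which is (2) with $\theta=1/C$.

For (1) we need a fact about matrices. {\it For a compact set of non-nilpotent matrices, there are $\epsilon,c>0$ such that $\|B_j\cdots B_1\|\ge c^j$ whenever all the factors are within $\epsilon$ of one matrix $B$ of the set.} By compactness it suffices to treat a neighbourhood of a single $B$. Split $\C^k=E'\oplus E''$, with $B$ invertible on $E'\neq0$ and nilpotent on $E''$. Choose norms and $c$ with $\|Bv'\|\ge4c\|v'\|$ on $E'$ and $\|Bv''\|\le c\|v''\|$ on $E''$. Every matrix close to $B$ preserves the cone $\|v''\|\le\|v'\|$, and on this cone it multiplies $\|v'\|$ by at least $3c$. The fact follows.

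Let now $M_j=j!^s$. For large $m$, choose $\nu$ at which $\Omega=\Omega(m)$ is attained. Fix an integer $\ell_0\ge5k$, independent of $m$, such that $|(\nu,\alpha)-(j-k)/k|\ge m$ for $j>\ell_0m$. Take $j_0=\ell_0m$ and $j_1=(\ell_0+\ell)m$, where $\ell$ is a fixed positive integer. The substitution $v_j=\Omega^jv_j'$ replaces $A_j$ by a companion matrix $B_j$. The first $k-1$ entries $-(\nu,a_l)/(\omega\Omega^l)$ of its first row are independent of $j$ and have modulus at most $1$. For $j_0<j\le j_1$, the last entry has modulus between $\eta$ and $C_\ell\eta$, where $\eta=m/(|\omega|\Omega^k)\le1$.

If $\eta<1$, one of the first $k-1$ entries has modulus $1$. The matrices obtained by replacing the last entry with $0$ then lie in a fixed compact set of non-nilpotent matrices. So the fact above applies if $\eta$ is smaller than some $\eta_\ell>0$. If $\eta\ge\eta_\ell$, we use $|\det B_j|\ge\eta_\ell$ instead. In both cases $\|B_{j_1}\cdots B_{j_0+1}\|\ge c_\ell^m$, and \eqref{transfer} yields
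\[
c_\ell^m\,\Omega(m)^{\ell m-k}\le C_\ell^m\,m^{s(\ell_0+\ell)m}.
\]
Hence $s_*\le s(\ell_0+\ell)/\ell$ for every $\ell$, that is $s_*\le s$. Taking the union over rational $s<s_*$ proves (1).\qed

\section{Proof of theorem \ref{exist}}\label{secexist}

\subsection{Normalization from descending paths}

Assume $(H)$ and $(T)$, and take $c_0,\sigma$ from lemma \ref{cone}. For each weight $\nu$, reduced or not, put
\[
\zeta_\nu(w)=w+c_0\log w+\sum_{0<l<k}\frac{(\nu,a_l)}{\omega}\,\frac{w^{1-l/k}}{1-l/k}
\]
if $\omega\ne0$, and $\zeta_\nu=w$ if $\omega=0$. Then $\Phi_\nu=\omega\zeta_\nu-(\nu,\sigma)\log w$ is a primitive of $(\nu,\Lambda)$. By lemma \ref{cone}(2), as $w\to\infty$ with $|\arg w|<\pi$,
\begin{equation}\label{zeta}
\zeta_\nu=w+o(w),\qquad\zeta_\nu'=1+O(|w|^{-1/k}),\qquad\zeta_\nu''=O(|w|^{-1-1/k}),
\end{equation}
uniformly in $\nu$.

Fix $\vartheta\in(0,\pi)$. By a {\it system of paths of angle $\vartheta$} we mean the following data, given for every large $W$, with constants independent of $W$.
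\begin{itemize}
\item[(P1)] A domain $\Sigma\subset\{|w|>cW,\ |\arg w|<\pi\}$ and a function $h$ on $\Sigma$ with $0<h\le C|w|$. All sufficiently large $w$ with $|\arg w|\le\vartheta$ belong to $\Sigma$ and satisfy $h\ge c|w|$.
\item[(P2)] For each monomial $y^Qe_i$, of weight $\nu$, and each $w\in\Sigma$, a path $\gamma_w$ in $\Sigma$ starting at $w$, with $\int_{\gamma_w}|\xi|^{-2}|d\xi|\le C/W$, along which
\[
\varphi=\Re(\omega\zeta_\nu)-\Re(Q,\sigma)\log h
\]
does not exceed $\varphi(w)$. The path depends only on $(Q,\nu,w)$. It is $w+[0,\infty)$ if $\nu=0$.
\item[(P3)] For given $(Q,\nu)$, the paths vary continuously with $w$. Either they end at a common point of $\overline\Sigma$, or they end in parallel rays in one of the coordinates $w$, $\zeta_\nu$.
\end{itemize}

\begin{lemms}\label{paths}
If there is a system of paths of angle $\vartheta$, every $X\in\cE$ has a sectorial normalization over every compact subinterval of $(-\vartheta/k,\vartheta/k)$.
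\end{lemms}
\begin{proof}
By lemma \ref{prep} we may assume that $X=X_0+z^NV_f$ with $N/k\ge3+\max\Re\sigma_i$. Treat $w$ and $y$ as independent variables. Consider the variable polyradius and the norm
\[
\mathbf R_j(w)=R\,h(w)^{\Re\sigma_j}|w^{-\sigma_j}|,\qquad\Big\|\sum_{Q\in\N^n}t_Q(w)y^Q\Big\|=\sum_{Q\in\N^n}\sup_{w\in\Sigma}|t_Q(w)|\,\mathbf R(w)^Q,
\]
where the $t_Q$ are holomorphic on $\Sigma$. This is a Banach algebra norm. Since $\Re\sigma_j\ge0$, (P1) gives $\|y_j\|\le CR$. We fix $R$, independently of $W$, so that $\|y_j\|\le R_0$. For a vector $t$ of finite norm, put
\[
(\mathcal Kt)_{Q,i}(w)=-\int_{\gamma_w}e^{\Phi_\nu(\xi)-\Phi_\nu(w)}\,\xi^{-N/k}\,t_{Q,i}(\xi)\,d\xi .
\]
The polyradius was chosen so that
\[
\big|e^{\Phi_\nu(\xi)-\Phi_\nu(w)}\big|\,\frac{\mathbf R(w)^Q}{\mathbf R(\xi)^Q}=e^{\varphi(\xi)-\varphi(w)}\,\big|\xi^{(Q-\nu,\sigma)}w^{-(Q-\nu,\sigma)}\big| .
\]
Here $Q-\nu$ is $0$ or $e_i$. So on $\gamma_w$ the right-hand side is at most $C|\xi|^{N/k-2}$, with $C$ independent of $Q$. By (P2), $\|\mathcal Kt\|\le CW^{-1}\|t\|$. By (P3) and Cauchy's theorem, $v=(\mathcal Kt)_{Q,i}$ is holomorphic and solves $L_\nu v=z^Nt_{Q,i}$.

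For large $W$, the map $u\mapsto\mathcal KG(y,u)$ is a contraction of the ball of radius $R_0$. Its fixed point satisfies $\|u\|\le C/W\le\epsilon_0$. The operator $\mathcal K$ is the same on all the components $i\le p$, so $(r,u)=0$. By (P1), $u$ is holomorphic for $|\arg w|<\vartheta$, $w$ large and $y$ in a fixed polydisc.

The field $\partial/\partial w+\sum\Lambda_j(z)y_j\partial/\partial y_j$ is tangent to $\{z=y^r\}$ and induces $X_0$ there. So the restriction of $u$ to this hypersurface solves \eqref{conj}. Its reduced coefficients of weight $0$ are $\sum_{l\ge0}u_{Q+lr,i}\,z^l$, where $y^Qe_i$ has weight $0$. The terms with $l\ge1$ add up to $O(z)$, and the term $l=0$ is $O(1/w)$ because its path is $w+[0,\infty)$. Thus proposition \ref{reg} applies, and section \ref{inverse} shows that $\Psi_u$ is a sectorial normalization.
\end{proof}

\subsection{Sectors of opening less than $\pi/k$}

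Let $I$ have length less than $\pi/k$. We may centre it at $0$, so it suffices to construct a system of paths of any angle $\vartheta<\pi/2$. Choose $b>\tan\vartheta$, and let $\Gamma_j=\{|\Im w|<jb\Re w\}$. With $\kappa=1-1/(2k)$, put
\[
h=\sqrt{(5b\Re w)^2-(\Im w)^2},\qquad g_\pm=b\Re w\pm\Im w+h^\kappa,
\]
\[
\Sigma=\{w\in\Gamma_4:\ g_+>W,\ g_->W\}.
\]
For large $W$ we have $\overline\Sigma\subset\Gamma_2\cap\{\Re w>cW\}$, and (P1) holds.

By \eqref{zeta}, there is $b_0$, independent of $\nu$, with the following properties. The map $\zeta_\nu$ is injective on the convex set $\Gamma_4\cap\{\Re w>b_0\}$, because $\Re\zeta_\nu'>0$ there. Its image contains the convex set $\Gamma'=\Gamma_3\cap\{\Re\zeta>2b_0\}$, by Rouch\'e's theorem. For large $W$, $\zeta_\nu(\overline\Sigma)\subset\Gamma'$. Let $w(\zeta)$ be the inverse map on $\Gamma'$.

We claim that, if $b_0$ is large enough, $\log h$, $g_+$ and $g_-$ are concave functions of $\zeta\in\Gamma'$ for every $\nu$. The function $h^2$ is a product of two independent linear forms which are positive on $\Gamma_5$. As $0<\kappa<1$, both $\log h$ and $h^\kappa$ have negative definite Hessians there. By homogeneity, on $\Gamma_4\cap\{|w|\ge1\}$,
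\[
d^2\log h\le-c|w|^{-2},\quad|d\log h|\le C|w|^{-1},\qquad d^2g_\pm\le-c|w|^{\kappa-2},\quad|dg_\pm|\le C .
\]
For any of these three functions $g$ and any $e\in\C$ with $|e|=1$,
\[
d^2(g\circ w)(e,e)=d^2g(w'e,w'e)+dg(w''e^2).
\]
Since $w'\to1$ and $w''=O(|w|^{-1-1/k})=o(|w|^{\kappa-2})$, the first term dominates. This proves the claim.

It follows that $\zeta_\nu(\Sigma)$ is convex. Since $\Re(Q,\sigma)\ge0$, the phase $\varphi$ is a convex function of $\zeta$ on its closure. A continuous convex function on a closed convex set either attains its minimum, or has a direction of recession: the rays in that direction stay in the set, and the function is nonincreasing along all of them \cite[\S8 and theorem 27.3]{Roc}. In the first case, let $\gamma_w$ be the segment, in the coordinate $\zeta_\nu$, from $w$ to a fixed minimum point. In the second case, let it be the ray. For $\nu=0$ we may take the horizontal ray, along which $h$ and $g_\pm$ increase. Finally $\int|\zeta|^{-2}|d\zeta|\le C/W$ on the part of any line where $|\zeta|\ge cW$. So (P2) and (P3) hold.

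\subsection{Large sectors}

Suppose that the direction $0$ is not singular. There is $\eta\in(0,\pi/8)$ such that $|\arg\omega|\ge2\eta$ for all $\omega=(\nu,\lambda)\ne0$, with arguments in $(-\pi,\pi]$. Put
\[
h=\Re w+|\Im w|\tan\eta,\qquad\Sigma=\{h>W\}.
\]
Then (P1) holds with $\vartheta=(\pi+\eta)/2$. If $\omega=0$ or $|\arg\omega|\ge3\pi/4$, let $\gamma_w=w+[0,\infty)$. If $2\eta\le\arg\omega<3\pi/4$, follow the level line of $h$ upwards; its directions have arguments $\pi/2\pm\eta$. If $-3\pi/4<\arg\omega\le-2\eta$, follow it downwards. In all cases $h$ is nondecreasing along the path, and the unit tangent $e$ satisfies $\Re(\omega e)\le-|\omega|\sin\eta$. By \eqref{zeta}, $\varphi$ is nonincreasing along the path if $W$ is large. So (P2) and (P3) hold. After a rotation, lemma \ref{paths} gives a sectorial normalization over $[d-\frac\pi{2k},d+\frac\pi{2k}]$ for every nonsingular $d$.

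Let $\Psi_0,\Psi_1$ be two normalizations of $X$ over an interval of length at least $\pi/k$. By \eqref{inv}, $\Psi_0^{-1}\circ\Psi_1=\Psi_u$, where $Lu=0$ and $u=O(z^{2k})$. A reduced coefficient of $u$ of weight $0$ is constant, hence zero. One of nonzero weight is a constant multiple of $e^{-\omega w+o(w)}$. It is bounded on a sector of opening greater than $\pi$ in $w$, so it vanishes too. This proves uniqueness.

An admissible interval of length at least $\pi/k$ has the form $[d_1-\frac\pi{2k},d_2+\frac\pi{2k}]$, with no singular direction in $[d_1,d_2]$. By uniqueness, the normalizations attached to neighbouring directions of $[d_1,d_2]$ agree. By compactness, finitely many of them glue to a normalization over the whole interval. This proves part (1).

\subsection{A necessary condition}

We no longer assume $(H)$ or $(T)$. On a narrow sector normalizations need not be unique, so we cannot differentiate them with respect to $f$. The next lemma takes the place of linearization.

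\begin{lemms}\label{baire}
Suppose that $X_f$ has a sectorial normalization over $I$ for a nonmeagre set of $f\in\cB$. Then there are an open interval $I'\supset I$ and a constant $C$ as follows. For every reduced weight $\nu\ne0$ and every $b\in\N$, there are holomorphic functions $v,t$ on $S=\{|w|>C,\ \arg z\in I'\}$ with
\[
L_\nu v=w^{-4-b}\,t,\qquad|v|\le C^{|\nu|},\qquad|t-1|\le\exp\big(C|\nu||w|^{-3}\big)-1 .
\]
\end{lemms}
\begin{proof}
For $j\ge3$, let $\mathcal F_j$ be the set of $f$ for which \eqref{conj} has a solution $u(y^r,y)$, where $(r,u)=0$, and $u(z,y)$ is holomorphic and bounded by $j|w|^{-3}$ on
\[
\{|w|>j,\ \dist(\arg z,I)<1/j\}\times P(1/j).
\]
These sets are closed, by Montel's theorem. By section \ref{inverse}, their union contains every $f$ that is normalizable over $I$. So some $\mathcal F_j$ contains a closed ball, with centre $f_0$ and radius $\epsilon$.

Let $g=z^{kb}x^Q\mu$, where $x^Q\mu$ has weight $\nu$ as in \eqref{mono}. Let $\Psi_0,\Psi_1$ be the normalizations of $X_{f_0}$ and $X_{f_0+\epsilon g}$ given by $\mathcal F_j$. Write $\Psi_0^{-1}=\Psi_{u^-}$ as in \eqref{inv}, and $\Psi_0^{-1}\circ\Psi_1=\Psi_u$. On domains and with constants independent of $\nu$ and $b$, the functions $u$, $u^-$ and the $x$-derivatives of $u^-$ are $O(w^{-3})$. Since $X_{f_0+\epsilon g}=X_{f_0}+\epsilon w^{-4}V_g$ and $V_gz=0$, the chain rule gives
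\[
Lu=\epsilon w^{-4}(g+V_gu^-)\circ\Psi_1=\epsilon w^{-4-b}\,\Psi_1(y)^Q\big(\mu+O(w^{-3})\big).
\]
Choose $i$ with $|\mu_i|\ge1/n$. Divide the $i$-th component by $\epsilon\mu_iy^Q$, and average over an orbit of the torus on which the $|y_l|$, $l>p$, equal a fixed small constant. On this orbit $\Psi_1(y)^Q/y^Q=\exp O(|Q||w|^{-3})$. This gives the equation for $v=u_{Q,i}/(\epsilon\mu_i)$ and the bound on $t$. The bound on $v$ follows from (N1).
\end{proof}

If $\Phi_\nu$ is a primitive of $(\nu,\Lambda)$ with respect to $w$, it follows that for every path in $S$ from $w_-$ to $w_+$,
\begin{equation}\label{obst}
\Big|\int_{w_-}^{w_+}e^{\Phi_\nu}w^{-4-b}\,t\,dw\Big|\le C^{|\nu|}\Big(\big|e^{\Phi_\nu(w_-)}\big|+\big|e^{\Phi_\nu(w_+)}\big|\Big).
\end{equation}
We shall contradict this by the saddle point method, in the following form.

\begin{lemms}\label{saddle}
Let $F$ be holomorphic near a compact segment $\Gamma$. Suppose that $\Re F|_\Gamma$ attains its maximum only at an interior point $\xi_0$, that this maximum is nondegenerate, and that $F'(\xi_0)=0$. Let $F_m\to F$ and $t_m\to1$ be holomorphic functions converging uniformly near $\Gamma$, and let $T_m\to+\infty$. Then
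\[
\Big|\int_\Gamma e^{T_mF_m}t_m\,d\xi\Big|=\exp\big(T_m(\Re F(\xi_0)+o(1))\big).
\]
\end{lemms}
\begin{proof}
The function $F_m$ has a critical point $\xi_m\to\xi_0$. Translating $\Gamma$ by $\xi_m-\xi_0$ changes the integral by an exponentially smaller amount. On the new segment, $\Re(F_m(\xi)-F_m(\xi_m))\le-c|\xi-\xi_m|^2$. Rescale $\xi-\xi_m$ by $T_m^{-1/2}$. By dominated convergence, the integral multiplied by $T_m^{1/2}e^{-T_mF_m(\xi_m)}$ tends to a nonzero Gaussian integral.
\end{proof}

\subsection{Proof of part (2)}

Suppose that $I$ is not admissible and that the conclusion of lemma \ref{baire} holds. As $I'$ is open, there are a reduced weight $\nu\neq0$ and $\eta\in(0,\pi/4)$ such that $S$ contains all large $w$ of a sector $|\arg(\omega w)|\le\pi/2+\eta$. Fix $\nu$, put $w=b\xi/\omega$ and let $b\to\infty$. Up to a constant factor, the integrand of \eqref{obst} is
\[
\exp\big(b\,(F(\xi)+o(1)|\xi|)\big)\,(1+o(1)),\qquad F(\xi)=\xi-\log\xi,
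\]
uniformly for $|\xi|\ge1/2$ in this sector. Integrate along the segment $[1-i,1+i]$, extended by the two rays $1\pm i+\varrho e^{\pm i(\pi/2+\eta)}$, $\varrho\ge0$. The function $e^{\Phi_\nu}$ tends to $0$ at both ends, so the integral vanishes by \eqref{obst}. By lemma \ref{saddle} with $\xi_0=1$, the contribution of the segment has modulus $e^{b(1+o(1))}$. On the rays, $\Re F\le1-\frac12\log2-\varrho\sin\eta$, so their contribution is exponentially smaller. This contradiction proves (2).

\subsection{Proof of part (3)}

If $(H)$ fails, there is $q\in K$ with
\[
(q,\Lambda(z))=\chi z^l+O(z^{l+1}),\qquad\chi\ne0,
\]
where either $0<l<k$, or $l=k$ and $\Re\chi>0$. Replacing $q$ by $q-\tau(q)r$ preserves this property, so we assume that $\tau(q)=0$. We have $E\ne\{0\}$, since otherwise $1$-resonance would force $K$ to be the ray through $r$. Call $d\in\R$ {\it critical} if $\chi e^{ild}\in E$. We show that the conclusion of lemma \ref{baire} is false for $I=\{d\}$ when $d$ is critical. This will prove the first assertion.

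Assume that it holds. By lemma \ref{cone}, every point of $E$ is within $|\lambda|$ of some $(Q,\lambda)$, $Q\in\N^n$. So there is $Q^0\in\N^n$ such that the closed disc of radius $|\lambda|$ about $(Q^0,\lambda)$ lies in the open cone $\{-\chi z^l:z\ne0,\ \arg z\in I'\}$. Let $\nu_m$ be the reduced weight congruent to $\lfloor mq\rfloor+Q^0$ modulo $r$. As $\tau(q)=0$, we have $\nu_m=mq+O(1)$. The numbers $(\nu_m,\lambda)$ lie in that disc. Along a subsequence they converge to $-\chi z_0^l$, with $z_0\neq0$ and $\arg z_0\in I'$.

Put $T_m=m^{k/l}$, $w=T_m\xi$ and $\xi_0=z_0^{-k}$. Normalize $\Phi_{\nu_m}$ to vanish at $T_m\xi_0$. Then $T_m^{-1}\Phi_{\nu_m}(T_m\xi)$ converges locally uniformly to the function $F$ with
\[
F(\xi_0)=0,\qquad F'(\xi)=\chi\big(\xi^{-l/k}-\xi_0^{-l/k}\big).
\]
Take $b=0$. The function $t$ of lemma \ref{baire} tends to $1$, since $mT_m^{-3}\to0$. For a segment $[\xi_-,\xi_+]$ in the sector to which lemma \ref{saddle} applies, \eqref{obst} gives
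\begin{equation}\label{barrier}
\max_\pm\Re F(\xi_\pm)\ge-C\lim_m\frac m{T_m},
\end{equation}
with $C$ independent of the segment.

If $l<k$, the right-hand side is $0$. Since $F''(\xi_0)\ne0$, a short segment in the direction of steepest descent contradicts \eqref{barrier}. If $l=k$, then $F(\varrho\xi_0)=\chi(\log\varrho-\varrho+1)$ for $\varrho>0$. As $\Re\chi>0$, lemma \ref{saddle} applies to $[\epsilon\xi_0,\xi_0/\epsilon]$, and $\Re F$ tends to $-\infty$ at both ends as $\epsilon\to0$. This again contradicts \eqref{barrier}.

\medskip
Let finally $X_0$ be untwisted, so that $l=k$. If $E=\C$, every direction is critical. It then suffices to take $f$ outside the meagre sets attached to all rational $d$.

Suppose next that $E$ is a line and $J=\{1,\dots,n\}$. We may assume that $E=\R$, still with $\beta=-1/k$. The critical directions are those of $w\in\chi\R$. As $\Re\chi>0$, each component of $\{\Re w\ne0\}$ on the Riemann surface of the logarithm contains one. Choose $f$ such that $X_f$ is normalizable over none of these countably many directions. If $X_f$ had a sectorial normalization, we would have a solution $u=O(w^{-3})$ of \eqref{conj} above a sector $S_1$ strictly inside one of these half-planes. We show that it extends to any larger sector $S_2$ strictly inside the same half-plane, which is a contradiction.

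The flow of $X_0$ in imaginary time moves $w$ vertically. It takes a point above $S_2$ to a point above $S_1$ in time $O(|w|)$, during which $|w|$ changes by a bounded factor. Since $\Im\Lambda_j=O(1/|w|)$, each $|y_j|$ also changes by a bounded factor. Along such an orbit, \eqref{conj} is an ordinary differential equation for $u$. Its linear part has a bounded propagator, for the same reason, and its right-hand side is $O(w^{-4})$. So if $y$ is small, $u$ continues along the orbit, remains $O(w^{-3})$ and satisfies $(r,u)=0$. Vertical lines meet $S_1$ in intervals, so the result does not depend on the starting point above $S_1$. It is therefore a holomorphic continuation of $u$, and it is a sectorial normalization above $S_2$.

If $E$ is a line and $J$ is smaller, apply this to the restriction of $X_0$ to $\C^J$, noting that $J\supset\{1,\dots,p\}$. Regard the resulting $f$ as an element of $\cB$ which involves only the variables and components in $J$. A sectorial normalization of $X_f$, restricted to $\C^J$ and projected onto $\C^J$, would normalize the restricted field. So there is none.\qed

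\end{document}
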